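# Forward Induction with More Than Two Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillas and Kohlberg conjectured that forward induction follows from backward induction and invariance. Govindan and Wilson (2009) formalized the conjecture and proved it for two-player games with generic payoffs. We show that their theorem does not extend to three players: it fails on an open set of payoffs. We then prove it for any number of players and arbitrary payoffs when actions are public and each privately informed player moves at most once. This class contains all finite multistage games with observed actions and complete information, as well as signaling games with several senders and receivers. In these games an invariant outcome satisfies forward induction of every order. A four-player example shows that the conclusion can fail as soon as one informed player moves twice.

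**Keywords:** Forward Induction, Invariance, Sequential Equilibrium, Iterated Elimination.
**JEL Codes:** C72, C73, D82

> *Though this be madness, yet there is method in 't.*
>
> Hamlet, Act 2, Scene 2 (W. Shakespeare)

## 1 Introduction

### Motivation & Results

Faced with conduct that he did not expect, Polonius looks for a purpose behind it. Forward induction asks the same of players in a game. If an unexpected move could be part of a sensible plan, an observer should not dismiss it as a mistake.

Is this a separate principle of rationality? Hillas and Kohlberg (2002) conjectured that it follows from two others. The first is backward induction, which requires optimal behavior at every information set. The second is invariance, which requires that predictions survive a change in how the same strategic options are presented. Govindan and Wilson (2009) gave a general definition of forward induction and proved the conjecture for games with two players and generic payoffs. To our knowledge, whether their theorem holds with more players has remained open.

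We answer this question in the negative. There is an open set of three-player games with an invariant outcome that violates forward induction (Theorem 1). That outcome even arises from a proper equilibrium of every equivalent game.

We then identify a large class in which the conjecture is true. Suppose that all actions are public and that no privately informed player moves more than once. Then every invariant outcome satisfies forward induction, whatever the number of players and whatever the payoffs (Theorem 2). It also survives every iteration of the forward induction test.

Public actions alone are not enough. The conjecture fails on an open set of four-player games in which all actions are public and the only informed player moves twice (Theorem 3).

### Related Work

Forward induction and invariance were proposed by Kohlberg and Mertens (1986). We use the definitions of Govindan and Wilson (2009), which rest on Reny's (1992) weakening of sequential equilibrium (Kreps and Wilson, 1982). Their theorem allows any information structure with two players. Theorem 2 restricts information but removes both of their hypotheses, so neither result contains the other.

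Other results for many players use different assumptions or conclusions. Govindan and Wilson (2006) obtain strategic stability from invariance and a much stronger form of backward induction. A working-paper version of their 2009 article uses quasi-perfect and proper equilibria and studies the deletion of inferior replies. Govindan and Wilson (2025) work with a broader notion of invariance, under embeddings in larger games. Man (2012) modifies the definition of forward induction, and Dilmé (2024) derives forward induction properties from robustness to trembles.

We borrow several ideas. Offering a player a redundant lottery at a separate decision node is a device of Kohlberg and Mertens (1986) and Govindan and Wilson (2009). We insert such a lottery at every history, and then show that the resulting beliefs can be generated by one perturbation of each player's whole strategy. These beliefs resemble those in the characterizations of stable signaling outcomes by Banks and Sobel (1987) and Cho and Kreps (1987). Iterating forward induction goes back to Pearce (1984), and our ordering of hypotheses follows Battigalli's (1996) best rationalization principle. The counterexamples use Myerson's (1978) existence argument on a restricted domain.

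### A motivating example

**Example 1 (Two Blunders).** Player 1 chooses *In* or *Out*. At the same time, player 2 chooses *wait* or *push*. After (Out, wait) the game ends. After (Out, push), player 1 learns of the push and chooses *calm*, which ends the game, or *react*.

Player 3 moves if player 1 has chosen In or has reacted. She has a single information set and chooses $x$ or $y$. Payoffs are as follows.

| Play | Player 3 chooses $x$ | Player 3 chooses $y$ | Player 3 does not move |
|---|---|---|---|
| Out, wait | | | $(0,0,0)$ |
| Out, push, calm | | | $(0,-1,0)$ |
| Out, push, react | $(-1,-1,1)$ | $(-1,-1,0)$ | |
| In, wait | $(-1,0,0)$ | $(1,0,1)$ | |
| In, push | $(-1,-1,0)$ | $(1,-1,1)$ | |

Consider the outcome (Out, wait). Entering is sensible for player 1 if she expects $y$ often enough, whereas reacting is never sensible. Forward induction therefore tells player 3 that player 1 has entered. She replies with $y$, and the outcome collapses.

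Invariance cannot force this inference. A plan to react costs player 1 almost nothing, because player 2 almost never pushes. Any fixed lottery that puts weight on entry has a cost bounded away from zero. In every presentation of the game, player 3 may therefore find two blunders more likely than one entry.

## 2 Setup

Let $\Gamma$ be a finite extensive game with perfect recall, and let $S_i$ be the set of pure strategies of player $i$. An **outcome** is a distribution over terminal nodes.

**Beliefs.** A completely mixed profile induces a belief at each information set $I$ of player $i$. It is the conditional distribution over those profiles of strategies of Nature and the other players that do not exclude $I$. An **assessment** $(\sigma,\mu)$ is a limit of completely mixed profiles together with their beliefs.

A strategy $s_i$ is **sequentially optimal** if, at every information set $I$ of player $i$ that it does not exclude, it is a best reply to $\mu(\cdot\mid I)$ among the strategies that do not exclude $I$. Let $O_i(\mu)$ be the set of these strategies. An assessment is a **weakly sequential equilibrium** if each $\sigma_i$ is supported on $O_i(\mu)$.

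**Definition 1 (Forward Induction).** Fix an outcome $P$. Let $R_i^0=S_i$, and let $E^0$ be the set of weakly sequential equilibria with outcome $P$. For $k\ge1$, let
$$R_i^k=\bigcup_{(\sigma,\mu)\in E^{k-1}}O_i(\mu).$$
Let $E^k$ consist of the members of $E^{k-1}$ whose beliefs about the other players are concentrated on $R^k_{-i}$ at every information set, of any player $i$, that some profile in $R^k$ reaches with positive probability.

Strategies in $R_i^1$ are **relevant**. The outcome satisfies **forward induction** if $E^1\ne\emptyset$, and **forward induction of every order** if $\bigcap_kE^k\neq\emptyset$.

The condition $E^1\neq\emptyset$ is the definition of Govindan and Wilson (2009).

**Equivalent presentations.** An **elaboration** of $\Gamma$ is a finite game $\Gamma'$ with perfect recall and the same players, together with a payoff-preserving map from its terminal nodes to those of $\Gamma$. Each pure strategy of $\Gamma'$ must be represented by a mixed strategy of the same player in $\Gamma$, so that:

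1. every profile induces the same distribution on the terminal nodes of $\Gamma$ as the profile that represents it;
2. every pure strategy of $\Gamma$ represents some pure strategy of $\Gamma'$.

**Definition 2 (Invariance).** An outcome $P$ is **invariant** if every elaboration of $\Gamma$ has a sequential equilibrium that induces $P$.

Invariant outcomes exist for generic payoffs (Kohlberg and Mertens, 1986).

**Remark 1.** Govindan and Wilson require a sequential equilibrium with an equivalent outcome in every game with the same reduced normal form, where redundancy is judged by payoffs. We prove that our counterexamples are invariant in this sense too. Theorem 2 uses only elaborations and compares outcomes as distributions on terminal nodes. If outcomes are compared only through payoffs, its hypothesis still follows whenever $P$ is the only Nash outcome with its payoff vector.

All proofs are in the Appendix.

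## 3 Three Players

**Theorem 1 (Failure with Three Players).** *Take the tree of Example 1 with any payoffs within $1/100$ of those listed. The outcome (Out, wait) is invariant, and it arises from a proper equilibrium of every game with the same reduced normal form. It does not satisfy forward induction.*

**Remark 2.** One might blame the definition for comparing deviations by different players. A weaker version would rule out a profile only when one player's irrelevant strategy can be replaced by a relevant one, with the other strategies held fixed, without missing the information set. The outcome fails this test as well. Even given that player 2 pushes, entry explains player 3's turn and reacting is irrelevant.

## 4 Games with Public Actions

In a **public-action game**, Nature draws $\theta$ from a finite set $\prod_i\Theta_i$ with probability $p(\theta)>0$, and player $i$ learns $\theta_i$. Play follows a finite tree of public histories. At each nonterminal history $h$, the players simultaneously choose actions $a_i\in A_i(h)$, which are then announced. Payoffs depend arbitrarily on $\theta$ and on the terminal history.

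Player $i$ is **informed** if $|\Theta_i|\ge2$. She **moves** at $h$ if $|A_i(h)|\ge2$.

**Definition 3 (Single Signals).** A public-action game has **single signals** if every informed player moves at most once along each terminal history.

Uninformed players may move any number of times. The class thus includes finitely repeated games with perfect monitoring, and outside-option and money-burning games. It also includes signaling games with several senders, who may move together or in turn, followed by any finite public play among uninformed receivers.

**Theorem 2 (Invariance Implies Forward Induction).** *In a public-action game with single signals, every invariant outcome satisfies forward induction of every order.*

The theorem follows from a description of the beliefs that invariance can enforce. Say that $(t,s_i)\in\Theta_i\times S_i$ **fits** $h$ if, under $s_i$, type $t$ takes the actions of player $i$ recorded in $h$. For completely mixed $\sigma_i$, let $\sigma_i(\cdot\mid h)$ be the distribution on the pairs that fit $h$ with weights proportional to $\sigma_i(s_i)$. An **appraisal** $\nu=(\nu_i(\cdot\mid h))_{i,h}$ is a limit of such systems. Appraisals form a compact set.

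An appraisal determines an assessment. The strategy $\sigma_i$ is the marginal of $\nu_i$ on $S_i$ at the initial history, and
$$\mu(\theta_{-i},s_{-i}\mid h,\theta_i)\ \propto\ p(\theta)\prod_{j\ne i}\nu_j(\theta_j,s_j\mid h).\tag{1}$$
The normalizing constant is at least $\min_\theta p(\theta)$, so the assessment depends continuously on $\nu$. We write $O_i(\nu)$ for $O_i(\mu)$.

**Proposition 1 (Prescribed Mistakes).** *Let $P$ be an invariant outcome of a public-action game with single signals, and let $\rho$ be any completely mixed profile. There is an appraisal $\nu$ whose assessment is a weakly sequential equilibrium with outcome $P$ and such that, for all $i$ and $h$,*
$$\nu_i(\cdot\mid h)=\lambda_i(h)\,\rho_i(\cdot\mid h)+\kappa_i(\cdot\mid h),\tag{2}$$
*where $\lambda_i(h)\in[0,1]$ and $\kappa_i(\cdot\mid h)$ is a nonnegative measure on $\Theta_i\times O_i(\nu)$.*

In words, we may fix in advance any theory $\rho_i$ of how player $i$ errs. The outcome is then supported by beliefs under which, after every history, she is either playing optimally or erring according to that theory. Theorem 2 follows by letting $\rho_i$ favor the strategies that survive longest in Definition 1.

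## 5 Signaling Twice

**Example 2.** Player 1 has two equally likely types, $L$ and $H$. Players 2, 3 and 4 are uninformed, and all actions are public.

Player 1 first chooses *In* or *Out*. After In, player 4 chooses *left* or *right*, and then player 1 chooses *Stop* or *Go*. The game ends after Out and after (left, Stop).

At each of the other three histories, players 2 and 3 simultaneously choose $x$ or $y$. After (right, Stop), player 4 also chooses $z\in\{-\frac12,\frac12\}$ at the same time. Let $Y=1$ if players 2 and 3 both choose $y$, and $Y=0$ otherwise.

| Play | Type $L$ | Type $H$ | Player 4 | Bonus $c$ |
|---|---|---|---|---|
| Out | $-2$ | $0$ | $0$ | |
| left, Stop | $0$ | $-2$ | $0$ | |
| left, Go | $-1$ | $4Y-1$ | $0$ | $-\frac12$ if $L$; $\frac12$ if $H$ |
| right, Stop | $0$ | $-2$ | $4Y-1$ | $z$ |
| right, Go | $2Y-1$ | $0$ | $1$ | $0$ if $L$; $2$ if $H$ |

Players 2 and 3 receive $0$ in the first two rows. In the other rows, each receives $1$ if their choices agree and $0$ otherwise, plus the bonus $c$ if her own choice is $y$.

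Let $P^\circ$ be the outcome in which $H$ stays out, $L$ enters, player 4 chooses left, and $L$ stops.

**Theorem 3 (Failure with Public Actions).** *Take the tree of Example 2 with any payoffs within $1/100$ of those listed. The outcome $P^\circ$ is invariant, and it arises from a proper equilibrium of every game with the same reduced normal form. It does not satisfy forward induction.*

The history (right, Go) has two explanations. Either $H$ made a sensible deviation at the start, or $L$ made a mistake after player 4 deviated. Forward induction selects the first. Invariance permits the second, because that mistake is almost free when player 1 makes her plan.

## 6 Discussion

With more than two players, whether forward induction follows from backward induction and invariance depends on what players observe. Two points deserve comment.

**The timing of mistakes.** In both counterexamples, an observer must choose between an early deviation by one player and a later mistake by the same player. The later mistake matters only after someone else has deviated, so no added lottery makes it the more costly explanation. Single signals remove this ambiguity. An uninformed player's past moves are known, and an informed player has only one move to explain.

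**The remaining boundary.** Single signals are a sufficient condition, and we do not characterize all trees on which the conjecture holds. In particular, Example 2 uses four players. We do not know whether the conjecture holds in three-player public-action games with repeated signaling.

## Appendix

### A. Proofs of Theorems 1 and 3

Call two pure strategies the same **plan** if they differ only at information sets that they exclude.

Let $\Gamma'$ be an elaboration of $\Gamma$, or any finite game with perfect recall and the same reduced normal form. Represent each pure strategy of $\Gamma'$ by a payoff-equivalent mixture of plans of $\Gamma$. For an elaboration, use the given representation. For a mixed strategy $\xi_i$ of $\Gamma'$, write $\xi_i[\cdot]$ for probabilities under the mixture that represents it.

Call a plan **extreme** if no other mixture of plans is payoff-equivalent to it. Every plan is payoff-equivalent to a mixture of representatives, so every extreme plan is itself a representative. A plan that is the unique best reply to some profile is extreme.

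Let $M$ bound the number of pure strategies of each player in $\Gamma'$. Given $\varepsilon_i\in(0,1)$, let $\Delta_i$ be the set of mixed strategies that give every pure strategy probability at least $\varepsilon_i^M/M$. Let $B_i(\xi)$ consist of the $\xi_i'\in\Delta_i$ such that
$$\xi_i'(s)\le\varepsilon_i\,\xi_i'(s')\quad\text{whenever $s$ earns less than $s'$ against $\xi$.}$$

**Lemma 1.** *Let $C=\prod_iC_i$, where each $C_i\subseteq\Delta_i$ is nonempty, compact and convex. If $B_i(\xi)\subseteq C_i$ for all $i$ and all $\xi\in C$, then $C$ contains a $(\max_i\varepsilon_i)$-proper equilibrium.*

*Proof.* The correspondence $B_i$ has convex values and a closed graph. Its value contains the strategy proportional to $\varepsilon_i^{k(s)}$, where $k(s)$ is the number of strategies that earn more than $s$. Kakutani's theorem gives a fixed point in $C$. ∎

Limits of $\varepsilon$-proper equilibria as $\varepsilon\to0$ are proper. A proper equilibrium of the normal form of a finite game with perfect recall induces a sequential equilibrium outcome of that game (van Damme, 1984; Kohlberg and Mertens, 1986, Proposition 0). It therefore suffices to find a proper equilibrium of $\Gamma'$ whose representation has the required outcome.

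**Proof of Theorem 1.** Player 1 has three plans: In, Calm $=$ (Out, calm), and React $=$ (Out, react).

*Forward induction fails.* React is irrelevant, because calm is strictly better than react under every belief.

To see that In is relevant, let player 3 mix so that player 1 is indifferent between In and Out against wait. Give push and React probability $\varepsilon$ each, and give In probability $b\varepsilon^2$. In the limit, player 3 believes in (In, wait) and (React, push) with odds $b:1$. Choose $b>0$ to make her indifferent. With Calm and wait, this is a weakly sequential equilibrium with outcome (Out, wait), and In is sequentially optimal.

Player 3's information set is thus reached by a relevant profile. A belief confined to relevant strategies gives In probability one, so she chooses $y$. Player 1 then strictly prefers In. Hence $E^1=\emptyset$.

*Invariance holds.* Players 2 and 3 each have two plans that are not payoff-equivalent, so these plans are extreme. React is also extreme. An equivalent mixture must avoid In, by comparison of payoffs against (wait, $x$). It must then avoid Calm, by comparison against (push, $x$).

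Fix $\Gamma'$ and a small $\varepsilon$. Put $\varepsilon_2=\varepsilon_3=\varepsilon$ and $\varepsilon_1=\varepsilon^{M+1}$. Define $C\subseteq\prod_i\Delta_i$ by
$$\xi_1[\text{In}]\le M\varepsilon_1\,\xi_1[\text{React}],\qquad \xi_2[\text{push}]\le M\varepsilon,\qquad \xi_3[y]\le M\varepsilon.$$
This set is nonempty: give each player's strategies weights proportional to $1,\varepsilon_i,\varepsilon_i^2,\dots$, starting with React, wait and $x$ respectively. Fix $\xi\in C$.

**[1]** Calm and React earn within $O(\varepsilon)$ of each other, and In earns at least $1/2$ less. The positive weights that representatives put on In are finite in number, so they have a positive lower bound. For small $\varepsilon$, every strategy with positive weight on In therefore earns less than React. Hence $B_1(\xi)\subseteq C_1$.

**[2]** Wait strictly dominates push. Every strategy with positive weight on push earns less than wait, so $B_2(\xi)\subseteq C_2$.

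**[3]** Since push is a representative, $\xi_2[\text{push}]\ge\varepsilon^M/M$. Therefore
$$\xi_1[\text{In}]\le M^2\varepsilon\;\xi_1[\text{React}]\,\xi_2[\text{push}].$$
Player 3 moves with positive probability and is then almost certain that player 1 reacted. So $x$ is her unique best reply, and $B_3(\xi)\subseteq C_3$.

Apply Lemma 1 and let $\varepsilon\to0$. Any limit is a proper equilibrium in which In and push have probability zero. ∎

**Proof of Theorem 3.** Suppose that one of players 2 and 3 expects the other to choose $y$ with probability $q$. Up to an error of $2/100$, her gain from choosing $y$ rather than $x$ is
$$\mathbb E[c]-1+2q.\tag{3}$$

Define four plans of player 1. Under $s^\circ$, type $H$ stays out, and $L$ enters and always stops. The plans $s^\ell$ and $s^r$ differ from $s^\circ$ only in that $L$ chooses Go after left and after right, respectively. The plan $s^*$ differs from $s^\circ$ only in that $H$ enters and always chooses Go.

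*No relevant strategy takes $L$ to (right, Go).* Consider any member of $E^0$. At (right, Go) we have $c\ge0$. If either of players 2 and 3 chooses $y$ there with probability above $0.6$, then (3) implies that both choose $y$ for sure. Type $L$, whose information set after right is not excluded, then chooses Go. Player 4 then prefers right, which contradicts the outcome $P^\circ$.

Thus both choose $y$ with probability at most $0.6$. So $\mathbb E[Y]\le0.36$, and $L$ strictly prefers Stop after right.

*A relevant profile reaches (right, Go).* Let player 1 use $s^\circ$ and player 4 choose left. Let players 2 and 3 choose $x$ at (right, Go).

At (left, Go), let them believe in $H$ with probability $b$ and play their completely mixed equilibrium. As $b$ runs from $0$ to $1$, their probabilities of $y$ move continuously from about $3/4$ to about $1/4$. So $\mathbb E[4Y-1]$ moves from about $5/4$ to about $-3/4$. Choose $b\in(0,1)$ so that $H$ is indifferent between Out and entering with Go.

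At (right, Stop), let them believe in $L$, assign probability $b'$ to $z=\frac12$, and again play their completely mixed equilibrium. By the same argument, some $b'\in(0,1)$ makes player 4's best payoff from right equal to her payoff from left.

These beliefs are generated by the following trembles. Give $s^r$, $s^*$ and $s^\ell$ probabilities $\varepsilon$, $b\varepsilon^2$ and $(1-b)\varepsilon^2$, and give each remaining plan other than $s^\circ$ probability $\varepsilon^3$. Give player 4's two plans that choose right probabilities $b'\varepsilon$ and $(1-b')\varepsilon$.

The resulting assessment belongs to $E^0$. Both $s^*$ and a plan of player 4 that chooses right are sequentially optimal in it, and together they reach (right, Go).

*Forward induction fails.* By the last two steps, a member of $E^1$ must believe in $H$ at (right, Go). By (3), players 2 and 3 both choose $y$ there. We showed that this is impossible in $E^0$.

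*Invariance holds.* Fix $\Gamma'$ and put $\varepsilon_i=\varepsilon$ for all $i$. Call a mixed profile of $\Gamma$ **regular** if:

- (a) the plans $s^\circ$, "always $x$" for each of players 2 and 3, and left each have probability at least $1-M\varepsilon$;
- (b) the probability of the plans under which $H$ enters is at most $M\varepsilon$ times the probability of $s^r$;
- (c) each of the three histories at which players 2 and 3 move has positive probability.

Regular profiles exist. Fix one, with $\varepsilon$ small.

For player 1, the plans $s^\circ$ and $s^r$ earn within $O(\varepsilon)$ of each other, and all other plans earn at least $1/3$ less. Also, $s^\circ$ earns strictly more than $s^r$, since right has positive probability and $Y=1$ is unlikely.

For players 2 and 3, condition (b) gives $\mathbb E[c]\le2M\varepsilon$ at (right, Go), and $c\le\frac12$ at the other two histories. By (3) and (c), "always $x$" is the unique best reply. For player 4, left is the unique best reply.

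The plans in (a) are therefore extreme. So is $s^r$. An equivalent mixture must be a best reply to left and "always $x$", so it mixes only $s^\circ$ and $s^r$, and these pay differently against right.

Let $C$ consist of the profiles in $\prod_i\Delta_i$ whose representations satisfy (a) and (b). Geometric weights that start with the plans in (a), with $s^r$ second for player 1, show that $C\ne\emptyset$.

Condition (c) holds throughout $C$. Indeed, $s^\circ$ and $s^r$ are representatives. Some representative puts weight on right, because the plans that choose right are not payoff-equivalent to left. Some representative reaches (left, Go), because the payoff of $s^*$ against left depends on the choices of players 2 and 3.

Fix $\xi\in C$. Since the plans in (a) are unique best replies, every member of $\prod_iB_i(\xi)$ satisfies (a). For small $\varepsilon$, every strategy of $\Gamma'$ under which $H$ enters with positive probability earns less than $s^r$, which gives (b). Lemma 1 applies, and any limit as $\varepsilon\to0$ is a proper equilibrium with outcome $P^\circ$. ∎

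### B. Proof of Proposition 1

**Step 1: Forecasts.** Give each terminal history one dummy action per player. For a mixed strategy of player $j$, let $w_j(h,t,a)$ be the probability that type $t$ takes her actions along $h$ and then takes $a$. When these numbers are positive, normalize them at each $h$ to obtain a **forecast** $\pi_j(t,a\mid h)$. An appraisal gives the forecast
$$\pi_j(t,a\mid h)=\nu_j\bigl(\{(t,s_j):s_j(h,t)=a\}\mid h\bigr).$$

Given forecasts $\pi$, let type $\theta_i$ of player $i$ weight $(\theta_{-i},a_{-i})$ at $h$ in proportion to $p(\theta)\prod_{j\ne i}\pi_j(\theta_j,a_j\mid h)$. At a terminal history, let $V_i(h,t)$ be the expected payoff of type $t$ under these weights. At other histories, set
$$Q_i(h,t,a_i)=\mathbb E\bigl[V_i((h,a_i,a_{-i}),t)\bigr],\qquad V_i(h,t)=\max_{a_i}Q_i(h,t,a_i).$$
These quantities are continuous in $\pi$, because $p$ has full support.

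When all $w_j$ are positive, Bayes' rule shows that the conditional payoff of any continuation plan obeys this recursion, with the plan's action in place of the maximum. This identity passes to limits. Hence $V_i$ is the best continuation payoff under limiting beliefs, and a strategy that maximizes $Q_i$ everywhere is sequentially optimal.

**Step 2: An elaboration.** Let $\beta_i$ be the completely mixed behavior strategy equivalent to $\rho_i$. A **rule** at $h$ is a map $\chi:\Theta_i\to A_i(h)$. Executing it produces the action $\chi(\theta_i)$.

For $\delta\in(0,\frac12]$, define $\Gamma(\delta)$ as follows. Nature draws $\theta$, but players are not told their types. Whenever player $i$ moves at $h$ and has not yet delegated, she goes through these steps.

1. She proposes a rule.
2. She confirms or withdraws it. A confirmed rule is executed.
3. If she withdraws, she picks a rule again. With probability $1-\delta$, it is executed. With probability $\delta$, she **delegates**: a device plays $\beta_i$ for her at $h$ and at all later histories.

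These steps are private, and she remembers them. Only the resulting actions are announced.

Drawing her private chance moves in advance represents each of her pure strategies by a mixed strategy of $\Gamma$. Always proposing and confirming $s_i(h,\cdot)$ reproduces $s_i$. So $\Gamma(\delta)$ is an elaboration.

Take $\delta_n\to0$, and choose a sequential equilibrium of each $\Gamma(\delta_n)$ that induces $P$. Along a subsequence of the completely mixed profiles that justify its beliefs, the forecasts converge to some $\bar\pi^n$. From this subsequence choose a behavior profile $b^n$ whose action probabilities are within $\delta_n^2$ of the equilibrium's, and whose forecasts $\pi^n$ are within $\delta_n$ of $\bar\pi^n$.

Pass to a subsequence in $n$ along which $\pi^n$, and hence $\bar\pi^n$, converges to some $\pi$. Call an action **optimal** for $(h,t)$ if it maximizes $Q_i(h,t,\cdot)$ under $\pi$. Call a rule **bad** if it assigns some type an action that is not optimal.

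**Step 3: Bad rules are much rarer than delegation.** Fix a player and drop her index. Consider a history $h$ at which she moves, in the equilibrium of $\Gamma(\delta_n)$.

Given the types and the public history, the private steps of different players are independent. Her beliefs about the others thus do not depend on her own earlier steps. Her continuation options include every plan of $\Gamma$ and otherwise only mixtures of such plans. By Step 1, executing $\chi$ and continuing optimally is worth
$$\sum_t\omega^n(t)\,Q^n(h,t,\chi(t)).$$
Here $Q^n$ is computed from $\bar\pi^n$, and $\omega^n$ is her belief about her own type. If she is uninformed, $\omega^n=1$. If she is informed, this is her only move, and $\omega^n(t)\ge\min_\theta p(\theta)$.

For large $n$, a bad rule therefore falls short of the best rule by an amount bounded away from zero. Withdrawing and picking the best rule falls short by only $O(\delta_n)$. So the equilibrium never confirms a bad rule. Nor does it pick one after a withdrawal, because the value of delegation does not depend on the rule picked.

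Now work under $b^n$, conditional on her having taken her actions along $h$ without delegating. Let $W$ be the probability that she withdraws at $h$. She delegates there with probability $\tau^n(h)=\delta_nW$.

After a bad proposal, she confirms with probability at most $\delta_n^2$ and withdraws with probability at least $\frac12$. So she confirms a bad rule with probability at most $2\delta_n^2W$. She withdraws and picks any given bad rule with probability at most $\delta_n^2W$.

Let $\varphi^n(a\mid h,t)$ be the conditional probability that type $t$ takes $a$ at $h$ without delegating. We have shown that, for a constant $K$ and all large $n$,
$$\varphi^n(a\mid h,t)\le K\delta_n\,\tau^n(h)\quad\text{if $a$ is not optimal for $(h,t)$.}\tag{4}$$
Where she does not move, set $\varphi^n=1$ and $\tau^n=0$. Since $\tau^n\le\delta_n$, a subsequence of $\varphi^n$ converges to a behavior strategy $\varphi$ that uses only optimal actions. The outcomes induced by $b^n$ converge to $P$ and the probability of delegation vanishes, so the profile $(\varphi_i)_i$ has outcome $P$.

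**Step 4: Limiting beliefs.** Under $b^n$, let $f^n(h,t)$ be the probability that type $t$ takes her actions along $h$ without delegating. Let $g^n(h,t)$ be the probability that she takes them and has delegated. Let $r(h,t)>0$ be the probability that she takes them under $\rho$.

The vector $g^n(h,\cdot)$ is a multiple of $r(h,\cdot)$. This is trivial for an uninformed player. For an informed player, it is zero before her move, and it equals $\tau^n(k)\,r(h,\cdot)$ after her move at a history $k$.

Normalize $(f^n(h,\cdot),g^n(h,\cdot))$ to have total mass one. Along a further subsequence, it converges at every $h$ to a limit $(F(h,\cdot),G(h,\cdot))$. Then $G(h,\cdot)=\gamma(h)\,r(h,\cdot)$ for some $\gamma(h)\ge0$, and
$$\pi(t,a\mid h)=F(h,t)\varphi(a\mid h,t)+G(h,t)\beta(a\mid h,t).\tag{5}$$

Moreover,
$$F(h,t)>0\ \Longrightarrow\ \text{all her actions along $h$ are optimal for type $t$.}\tag{6}$$
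Indeed, suppose that her action at a predecessor $k$ of $h$ is not optimal for $t$. By (4),
$$f^n(h,t)\le K\delta_n\,f^n(k,t)\,\tau^n(k),\qquad\text{while}\qquad g^n(h,t)\ge f^n(k,t)\,\tau^n(k)\,\frac{r(h,t)}{r(k,t)}>0.$$
So $f^n(h,t)/g^n(h,t)\to0$.

**Step 5: Moving all delegation to the start.** We construct completely mixed behavior strategies $\psi^\varepsilon\to\varphi$ with the following property. If $e^\varepsilon(h,t)$ is the probability that type $t$ takes her actions along $h$ under $\psi^\varepsilon$, then at every $h$, as $\varepsilon\to0$,
$$\text{the normalization of }\bigl(e^\varepsilon(h,\cdot),\ \varepsilon r(h,\cdot)\bigr)\text{ tends to }\bigl(F(h,\cdot),G(h,\cdot)\bigr).\tag{7}$$

Proceed by induction from the initial history. There (7) holds because $e^\varepsilon=f^n=1$ and $g^n=0$. Suppose that it holds at $h$. If she does not move at $h$, all the vectors are unchanged at its successors.

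Suppose that she moves at $h$. By single signals, $e^\varepsilon(h,t)$, $F(h,t)$ and $G(h,t)$ do not depend on $t$, and we omit $t$ from them. The vectors at a successor $h'$ depend on the current action profile only through her own action $a$. Call $a$ **expected** if $\sum_t\pi(t,a\mid h)>0$.

**[1]** Let $a$ be expected. Since $\tau^n(h)\to0$, the pair $(F(h',\cdot),G(h',\cdot))$ is the normalization of the nonzero vector
$$\bigl(F(h)\varphi(a\mid h,\cdot),\ G(h)\beta(a\mid h,\cdot)\bigr).$$
Hence (7) holds at $h'$ for any choice of $\psi^\varepsilon(a\mid h,\cdot)$ that converges to $\varphi(a\mid h,\cdot)$.

**[2]** Let $a$ be unexpected. Since $\beta>0$, equation (5) gives $G(h)=0$, and then $\varphi(a\mid h,\cdot)=0$. By (7) at $h$, the number $\zeta=\varepsilon/e^\varepsilon(h)$ tends to zero. Set
$$\psi^\varepsilon(a\mid h,t)=\zeta\,\frac{F(h',t)+\zeta}{\gamma(h')+\sqrt\zeta}.$$
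This is positive and at most $\sqrt\zeta\,(1+\zeta)$, so it tends to zero. The vector in (7) at $h'$ is proportional to
$$\bigl(F(h',\cdot)+\zeta,\ (\gamma(h')+\sqrt\zeta)\,r(h',\cdot)\bigr),$$
which tends to $(F(h',\cdot),G(h',\cdot))$.

Finally, divide each type's remaining probability among the expected actions in proportion to $\varphi(a\mid h,t)+\varepsilon$. This completes the induction.

**Step 6: The appraisal.** View $\psi_i^\varepsilon$ as the mixed strategy that draws actions independently at all information sets, and put
$$\sigma_i^\varepsilon=\frac{\psi_i^\varepsilon+\varepsilon\rho_i}{1+\varepsilon}.$$
By (7), $\sigma^\varepsilon_i(\cdot\mid h)$ converges to a distribution $\nu_i(\cdot\mid h)$ of the form (2), with $\lambda_i(h)=\sum_tG_i(h,t)$. The measure $\kappa_i(\cdot\mid h)$ gives mass $F_i(h,t)$ to type $t$. Given $t$, it fixes that type's actions along $h$ and draws all other actions from $\varphi_i$.

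By (5), the forecasts of $\nu$ are $\pi$. By (6) and Step 3, every strategy in the support of $\kappa_i(\cdot\mid h)$ takes an optimal action everywhere. By Step 1, it belongs to $O_i(\nu)$.

At the initial history $\lambda_i=0$, so the limiting profile is $(\varphi_i)_i$. It is supported on sequentially optimal strategies and has outcome $P$. ∎

### C. Proof of Theorem 2

The sets $R_i^k$ are finite and decreasing in $k$, so they are all constant from some index $\bar k$ on. Let the **rank** $d_i(s_i)$ be the largest $k\le\bar k$ with $s_i\in R_i^k$. For $\eta>0$, let $\rho_i^\eta(s_i)$ be proportional to $\eta^{\bar k-d_i(s_i)}$. As $\eta\to0$, the distribution $\rho_i^\eta(\cdot\mid h)$ concentrates on the pairs of highest rank among those that fit $h$.

Apply Proposition 1 to $\rho^\eta$ to obtain $\nu^\eta$. Take a sequence $\eta\to0$ along which all terms of (2) converge, and let $\nu$ be the limiting appraisal.

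Sequential optimality is defined by finitely many weak inequalities that are continuous in the appraisal. Hence $O_i(\nu^\eta)\subseteq O_i(\nu)$ far enough along the sequence. The assessment of $\nu$ therefore belongs to $E^0$. Also, every pair in the support of $\nu_i(\cdot\mid h)$ either has its strategy in $O_i(\nu)$ or has the highest rank among the pairs that fit $h$.

Suppose that this assessment belongs to $E^{k-1}$. Then $O_j(\nu)\subseteq R_j^k$ for every $j$. Consider an information set $(h,\theta_i)$ reached by a profile in $R^k$. Each player $j$ has a pair that fits $h$ with strategy in $R_j^k$, so her highest-ranked fitting pairs also have strategies in $R_j^k$. Thus $\nu_j(\cdot\mid h)$ is supported on $\Theta_j\times R_j^k$. By (1), the belief at $(h,\theta_i)$ is concentrated on $R_{-i}^k$, and the assessment belongs to $E^k$.

By induction, it belongs to every $E^k$. ∎

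## References

Banks, J. S. and J. Sobel (1987). Equilibrium selection in signaling games. *Econometrica* 55, 647–661.

Battigalli, P. (1996). Strategic rationality orderings and the best rationalization principle. *Games and Economic Behavior* 13, 178–200.

Cho, I.-K. and D. M. Kreps (1987). Signaling games and stable equilibria. *Quarterly Journal of Economics* 102, 179–221.

Dilmé, F. (2024). Sequentially stable outcomes. *Econometrica* 92, 1097–1134.

Govindan, S. and R. Wilson (2006). Sufficient conditions for stable equilibria. *Theoretical Economics* 1, 167–206.

Govindan, S. and R. Wilson (2009). On forward induction. *Econometrica* 77, 1–28.

Govindan, S. and R. Wilson (2025). Axiomatic equilibrium selection: The case of generic extensive form games. arXiv:2504.16908.

Hillas, J. and E. Kohlberg (2002). Foundations of strategic equilibrium. In *Handbook of Game Theory with Economic Applications*, vol. 3, 1597–1663. Elsevier.

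Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. *Econometrica* 54, 1003–1037.

Kreps, D. M. and R. Wilson (1982). Sequential equilibria. *Econometrica* 50, 863–894.

Man, P. T. Y. (2012). Forward induction equilibrium. *Games and Economic Behavior* 75, 265–276.

Myerson, R. B. (1978). Refinements of the Nash equilibrium concept. *International Journal of Game Theory* 7, 73–80.

Pearce, D. G. (1984). Rationalizable strategic behavior and the problem of perfection. *Econometrica* 52, 1029–1050.

Reny, P. J. (1992). Backward induction, normal form perfection and explicable equilibria. *Econometrica* 60, 627–649.

van Damme, E. (1984). A relation between perfect equilibria in extensive form games and proper equilibria in normal form games. *International Journal of Game Theory* 13, 1–13.
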